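# Covers and intervals above the representable relation algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andréka, Givant and Németi proved that there are continuum many varieties between the variety RRA of representable relation algebras and the variety CRA of coset relation algebras. We prove that continuum many of these varieties *cover* RRA. We also determine the intervals of [RRA, CRA] up to isomorphism: they are exactly the duals of the ideal lattices of countable distributive lattices with zero. The varieties can be chosen inside Maddux's RAₙ for any given n, and so that their k-generated members are representable for any given k. In particular, RRA has no finite-variable equational axiomatization relative to CRA.

## 1. Introduction

A *coset relation algebra* is an algebra embeddable in the complex algebra of a locally functional polygroupoid. The following is known.

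- There is a nonrepresentable coset relation algebra (Andréka and Givant [2]).
- CRA is a variety containing RRA, and it is not finitely axiomatizable (Givant and Andréka [6]).
- The interval [RRA, CRA] has $2^{\aleph_0}$ members (Andréka, Givant and Németi [3]). The proof uses an infinite antichain of finite nonrepresentable algebras. Andréka and Németi [4] apply the same method above the variety generated by completions of representable algebras.
- Every finite set of equations valid in RRA holds in some finite nonrepresentable coset relation algebra (Hodkinson [8]). So RRA is not finitely axiomatizable relative to CRA.
- RRA has no finite-variable equational axiomatization (Jónsson [10]), even relative to the weakly representable algebras (Alm, Hirsch and Maddux [1]).

Let $\mathsf{RA}=\mathsf{RA}_4\supseteq\mathsf{RA}_5\supseteq\cdots$ be Maddux's varieties, whose intersection is RRA. Call a variety $W$ ***n*-close** if

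1. $\mathsf{RRA}\subseteq W\subseteq \mathsf{CRA}\cap\mathsf{RA}_n$;
2. $W\cap\mathsf{RA}_{n+1}=\mathsf{RRA}$;
3. every $k$-generated member of $W$ is representable whenever $2^k<n-2$.

**Theorem A.** *For every $n\ge 8$ there are $2^{\aleph_0}$ $n$-close varieties that cover* RRA.

**Theorem B.** *For every $n\ge8$ and every countable bounded distributive lattice $D$, there is an $n$-close variety $W$ such that $[\mathsf{RRA},W]$ is dually isomorphic to the ideal lattice of $D$.*

**Corollary C.** *For a lattice $L$ the following are equivalent.*

1. *$L$ is isomorphic to an interval of* [RRA, CRA].
2. *$L$ is isomorphic to an interval of the lattice of all varieties of relation algebras.*
3. *$L$ is dually isomorphic to the ideal lattice of a countable distributive lattice with zero.*

**Corollary D.** *For no finite $m\ge4$ can* RRA *be axiomatized relative to $\mathsf{CRA}\cap\mathsf{RA}_m$ by equations in finitely many variables.*

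Corollary D follows from Theorem A with $n$ large. Theorems A and B each imply the continuum theorem of [3], and Corollary D strengthens the relative non-finite axiomatizability that follows from [8]. To my knowledge, it was not known that RRA has uncountably many covers even among all varieties of relation algebras. Finite algebras can generate only countably many covers.

**Method.** We colour a polygroupoid built from infinitely many copies of a five-node shifted group frame, modelled on [2, 3]. The colouring gives a symmetric integral algebra whose nonrepresentable subalgebras can be described exactly. The colours follow the rainbow construction of Hirsch and Hodkinson [7]. The obstruction to representability is a Tseitin parity argument; compare the linear-algebraic extension of [3] in [8]. We also use the flexible-atom argument of Comer [5] and Maddux, and Jónsson's idea [10] that few generators cannot separate many interchangeable atoms.

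### Standard facts

Subdirectly irreducible relation algebras are simple. Subalgebras and ultraproducts of simple relation algebras are simple. In simple relation algebras, every universal sentence is equivalent to an equation. See [7, 9]. Jónsson's lemma therefore gives:

**(J)** If $\mathcal K$ is a class of simple relation algebras, then every nonrepresentable simple member of $\mathsf{RRA}\vee\mathbf{HSP}\mathcal K$ embeds in an ultraproduct of members of $\mathcal K$.

An *atomic network* on $n$ nodes labels ordered pairs by atoms so that $\ell(u,u)\le1'$, $\ell(v,u)=\ell(u,v)^\smile$ and $\ell(u,v)\le\ell(u,z);\ell(z,v)$. An *$n$-dimensional basis* is a set of such networks with two properties.

- Every atom occurs as some $\ell(0,1)$.
- If $\ell$ is in the set, $\ell(u,v)\le a;b$ for atoms $a,b$, and $z\ne u,v$, then some $\ell'$ in the set agrees with $\ell$ off $z$ and has $\ell'(u,z)=a$, $\ell'(z,v)=b$.

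For $n\ge4$, $\mathsf{RA}_n$ consists of the subalgebras of complete atomic relation algebras with an $n$-dimensional basis. It is a variety, and $\bigcap_n\mathsf{RA}_n=\mathsf{RRA}$ [11, 7].

Throughout, $N=n-1\ge7$ and $I=\{1,\dots,N\}$. A *triple* is a three-element multiset.

## 2. The red colours

For a 2-set $e\subseteq I$, put $\epsilon_e=1$ if $e=\{1,2\}$ and $\epsilon_e=0$ otherwise. A *red* with *support* $e$ is a pair $(e,\beta)$, where $\beta$ maps the 3-sets $\sigma$ with $e\subset\sigma\subseteq I$ to $\mathbb F_2$ and $\sum_\sigma\beta(\sigma)=\epsilon_e$.

Three reds are *matched* if their supports are the three 2-subsets of a 3-set $\sigma$ and their values at $\sigma$ sum to $0$. A *red clique* is a complete graph whose edges are coloured by reds so that all triangles are matched.

**Lemma 1.**

(a) *There is no red clique with $N$ vertices.*

(b) *Let $r$ be a red with support $e_0$, and let $\tau\subseteq I$ be a 3-set disjoint from $e_0$. There are reds $\rho_e=(e,\beta_e)$, one for each 2-set $e$, such that $\rho_{e_0}=r$ and the three reds on a 3-set $\sigma$ are matched exactly when $\sigma\ne\tau$. In particular, $r$ occurs in a red clique with $N-1$ vertices.*

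*Proof.* (a) Suppose there is one. The edges at a vertex $v$ have $N-1\ge4$ distinct, pairwise intersecting supports. These have a unique common point $\iota(v)$. The three supports in a triangle have no common point, so $\iota$ is injective. Thus $\iota$ is a bijection onto $I$, and $uv$ has support $\{\iota u,\iota v\}$. Adding the equations of all triangles gives $0=\sum_e\epsilon_e=1$.

(b) Write $r=(e_0,\beta)$. The unknowns $\beta_e(\sigma)$, for $e\ne e_0$, sit on the edges of the incidence graph between the 2-sets other than $e_0$ and the 3-sets. This graph is connected.

The required sum at a vertex $e$ is $\epsilon_e$. The required sum at $\sigma$ is $1$ if $\sigma=\tau$, is $\beta(\sigma)$ if $\sigma\supset e_0$, and is $0$ otherwise. These requirements total $(1+\epsilon_{e_0})+1+\epsilon_{e_0}=0$. Pair the vertices that require $1$, join each pair by a path, and add the paths modulo 2. This gives a solution. For the last assertion, delete a point of $\tau$. ∎

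A *connected polygroupoid* $P$ has a set of nodes and disjoint nonempty sets $P(u,v)$ of arrows. It has identities $1_u$, converses $\alpha^{-1}$, and an associative multivalued product, with $\alpha\beta\subseteq P(u,s)$ for $\alpha\in P(u,v)$ and $\beta\in P(v,s)$. It satisfies
$$\gamma\in\alpha\beta\iff\alpha\in\gamma\beta^{-1}\iff\beta\in\alpha^{-1}\gamma .$$
Such arrows $\alpha,\beta,\gamma$ form a *triangle*. We call $P$ *locally functional* if every $P(u,u)$ is a group.

From now on, "polygroupoid" means connected and locally functional polygroupoid. This class is closed under binary direct products and under restriction to a nonempty set of nodes.

The next lemma says that a polygroupoid can imitate the missing $N$-clique.

**Lemma 2.** *For each red $r$ there are a polygroupoid $Q$ with node set $I\cup\{0\}$, distinct $o_1,o_2\in I$, and a red colouring of the arrows between distinct nodes of $I$, such that:*

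- *$Q(x,x')$ is a singleton whenever $x\in\{0,o_1,o_2\}$;*
- *converse arrows have the same colour, and every triangle on three distinct nodes of $I$ is matched;*
- *the arrow from $o_1$ to $o_2$ has colour $r$.*

*Proof.* Let $\{o_1,o_2\}$ be the support of $r$. Choose a 5-set $K\subseteq I$ disjoint from it, a 3-set $\tau\subseteq K$, and reds $\rho_e$ as in Lemma 1(b).

Let $\Gamma=\mathbb F_2^K$. For $x\in K$, let $L_x$ be spanned by the all-one vector and the $x$-th unit vector. For the other nodes put $L_x=\Gamma$. The subspaces belonging to any four distinct nodes sum to $\Gamma$. Let $c$ be the unit vector of a point of $K\setminus\tau$. Put $c_{xx'x''}=c$ if $\{x,x',x''\}=\tau$, and $c_{xx'x''}=0$ otherwise.

Let $Q(x,x')$ be a copy of $\Gamma/(L_x+L_{x'})$. The converse of an arrow is the same coset read backwards. For $a\in Q(x,x')$ and $a'\in Q(x',x'')$, put
$$aa'=\{a''\in Q(x,x''):a''\subseteq a+a'+c_{xx'x''}\}.$$
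The identity and triangle laws are immediate, and $Q(x,x)$ is the group $\Gamma/L_x$.

Along nodes $x_0,x_1,x_2,x_3$, the two bracketings of a triple product have shifts
$$c_{x_0x_1x_2}+c_{x_0x_2x_3}\qquad\text{and}\qquad c_{x_1x_2x_3}+c_{x_0x_1x_3},$$
taken modulo $\sum_iL_{x_i}$. If the nodes are distinct, this subspace is $\Gamma$. If two nodes coincide, two of the four terms vanish and the other two are equal. So the product is associative.

For a 3-set $\sigma\subseteq I$, define the linear form $f_\sigma(a)=\sum_{x\in K\setminus\sigma}a(x)$ if $\sigma\subseteq K$, and put $f_\sigma=0$ otherwise. It vanishes on $L_x$ for $x\in\sigma$, and $f_\tau(c)=1$. Give an arrow $a$ between the two points of $e$ the colour
$$\bigl(e,\ \sigma\mapsto\beta_e(\sigma)+f_\sigma(a)\bigr).$$
This is a red because $\sum_{\sigma\supset e}f_\sigma=0$: when $e\subseteq K$, each coordinate in $K\setminus e$ is counted twice.

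In a triangle on $\sigma$, the three $\beta$-values sum to $1$ exactly when $\sigma=\tau$. The same holds for the three $f_\sigma$-values. So the triangle is matched. The arrow from $o_1$ to $o_2$ has colour $\rho_{\{o_1,o_2\}}=r$. ∎

## 3. The algebras

A *system* $\Sigma=(Z,Y,T)$ consists of:

- a set $Z$ with distinct distinguished elements $k_0,k_1,\dots$, the *keys*;
- a set $Y\subseteq Z$ of non-keys, the *yellows*;
- a set $T$ of triples from $Z$, whose members with at least two key entries are exactly the *chain triples* $k_ik_ik_{i+1}$.

The *colours* are the elements of $Z$, together with finitely many further objects: the greens $g_1,\dots,g_{N-1}$, all the reds $r_1,\dots,r_h$, black $b$, white $w$, and the markers $m_0,\dots,m_h$. Write $m_{h+1}=k_0$. The following triples of colours are *forbidden*, where $g,g'$ range over the greens.

- **(F1)** $gg'\kappa$, unless $\kappa$ is red or black, or $g=g'$ and $\kappa\in\{w,m_0\}$.
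- **(F2)** $yyb$ and $yym_0$, for $y\in Y$.
- **(F3)** Three reds that are not matched.
- **(F4)** $m_im_im_{i+1}$ for $0\le i\le h$; $\ m_im_ir_i$ for $1\le i\le h$; and $m_0m_1g$.
- **(F5)** The members of $T$.

All other triples are *allowed*. Let $A(\Sigma)$ be the complete atomic algebra whose atoms are the colours and the identity $1'$. Converse is the identity map. Composition is completely additive, and for colours $\kappa,\lambda$ it is
$$\kappa;\lambda=\{\mu:\kappa\lambda\mu\text{ is allowed}\}\cup\{1':\kappa=\lambda\}.$$
We identify elements with sets of atoms, and atoms with singletons. Write $G$ and $R$ for the sets of greens and of reds, and $0'$ for the set of all colours.

The following can be read off the list.

- **(O1)** The only forbidden triples containing $w$ are $gg'w$ with $g\ne g'$. The only ones containing $b$ are $yyb$.
- **(O2)** A forbidden triple containing a red is either all red or of the form $m_im_ir_i$.
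- **(O3)** For $g$ green and $y$ yellow, $gy\kappa$ is forbidden exactly when $\kappa$ is green.

**Lemma 3.** *Let $X,X'$ be disjoint nonempty sets of greens and let $y$ be yellow. Then $G$, $Z$, $b$, $w$, each red, each marker and each key is the value at $(X,X',y)$ of a fixed term.*

*Proof.* We have $X;X'=R+b$ and $X;X=1'+R+b+w+m_0$. The element $y;y$ contains $R$ and $w$ but neither $b$ nor $m_0$. Boolean operations therefore give $R,b,w,m_0$.

Next, $m_0;m_0$ omits exactly $m_1$. For $1\le i\le h$, the product $m_i;m_i$ omits exactly $r_i$ and $m_{i+1}$. The product $m_0;m_1$ omits exactly $1'$, $m_0$ and the greens. This gives the reds, the markers, $k_0$ and $G$, and then $Z$. Finally, $k_i;k_i$ omits exactly $k_{i+1}$. ∎

**Lemma 4.** *There is an existential formula $\psi(X,X',U)$ that holds in a subalgebra of $A(\Sigma)$ exactly when $X,X'$ are disjoint nonempty sets of greens and $U$ is a single yellow.*

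*Proof.* Let $\psi$ say that $X,X',U$ are nonzero and below $0'$, and that $(X;X')\cdot(U;U)$ is a sum of $h$ elements $V$ satisfying $V\cdot(V;V)=0$. If $X,X',U$ are as described, take the reds, which lie in the subalgebra by Lemma 3.

Conversely, suppose $\psi$ holds. Since $www$ and $bbb$ are allowed, neither $w$ nor $b$ lies in $(X;X')\cdot(U;U)$. By (O1), $w\in U;U$. So $w\notin X;X'$, and $X,X'$ are disjoint sets of greens. Then $b\in X;X'$, so $b\notin U;U$. By (O1), $U$ is a single yellow. ∎

## 4. Membership in CRA

**Proposition 5.** *$A(\Sigma)\in\mathsf{CRA}$ for every system $\Sigma$. In particular, $A(\Sigma)$ is a relation algebra, and it is simple because $1'$ is an atom.*

*Proof.* A *colouring* of a polygroupoid labels identity arrows by $1'$ and the other arrows by colours, with $\operatorname{col}(\alpha^{-1})=\operatorname{col}(\alpha)$. It is *legal* if no triangle carries a forbidden triple and every non-identity loop is white.

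A *request* is a tuple $(\alpha,\kappa,\lambda)$, where $\alpha$ is an arrow, $\kappa,\lambda$ are colours, and $\operatorname{col}(\alpha)\in\kappa;\lambda$. It is *fulfilled* if $\alpha\in\beta\gamma$ for some arrows $\beta,\gamma$ of colours $\kappa,\lambda$. This happens exactly when its *reverse* $(\alpha^{-1},\lambda,\kappa)$ is fulfilled.

If a legal colouring fulfils all requests, then $X\mapsto\operatorname{col}^{-1}[X]$ is a homomorphism from $A(\Sigma)$ to the complex algebra. It is injective because the requests $(1_u,\kappa,\kappa)$ make every colour occur. We construct such a colouring.

If one of $\kappa,\lambda$ is green and the other is yellow, a *variant* of $(\kappa,\lambda)$ is any pair obtained by replacing the green with an arbitrary green.

Start with one node and one arrow. We add nodes, well-ordered by time of creation, and keep the following invariants for each node $s$ other than the first.

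- **(L1)** There are designated arrows $\beta_1,\beta_2$ from $s$ to earlier nodes, its first and second *legs*. They may be equal. The product $\beta_1^{-1}\beta_2$ is a single arrow $\alpha_s$.
- **(L2)** Every green or yellow arrow from $s$ to an earlier node is a leg.
- **(L3)** If one leg is green and the other is yellow, then $(\alpha_s,\kappa,\lambda)$ is fulfilled for every variant $(\kappa,\lambda)$ of $(\operatorname{col}\beta_1,\operatorname{col}\beta_2)$.

It suffices to fulfil one request by adding nodes, without changing the structure on the old nodes. Indeed, legality and the invariants pass to unions of chains. So we can run $\omega$ rounds, each treating a well-ordered list of all requests present at its start.

Let $(\alpha,\kappa,\lambda)$ be an unfulfilled request in $P$, with $\alpha\in P(u,v)$. By reversing it, we may assume that $v$ is not later than $u$. We are in *Case B* if one of $\kappa,\lambda$ is green and the other is yellow, and in *Case A* otherwise.

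**Step 1: preparation.** In Case A, take any $Q$ from Lemma 2. Put $C=\emptyset$, $J=\{o_1\}$ and $(\kappa_{o_1},\lambda_{o_1})=(\kappa,\lambda)$.

In Case B, let $C$ be the set of arrows $\gamma$ from $u$ such that $\alpha\in\gamma\delta$ for some $\delta$ with $(\operatorname{col}\gamma,\operatorname{col}\delta)$ a variant of $(\kappa,\lambda)$. No loop is green or yellow, so $1_u,\alpha\notin C$.

Every $\gamma\in C$ is a leg of $u$. To see this, let $s\ne u$ be its target. If $s$ is earlier than $u$, apply (L2). If $s$ is later, then $\gamma^{-1}$ and $\delta$ are the two legs of $s$. By (L1) and (L3), our request or its reverse is then fulfilled, a contradiction.

Thus $|C|\le2$. If $C=\{\gamma_1,\gamma_2\}$ and the single arrow $\gamma_1^{-1}\gamma_2$ is red, let $r$ be its colour. Otherwise let $r$ be any red. Take $Q$ from Lemma 2 for $r$. Choose an injection $\iota:C\to\{o_1,o_2\}$, and put $J=I\setminus\iota(C)$.

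If $C=\emptyset$, then $|J|=N$. Otherwise $|J|\ge N-2$ and at least one of the $N-1$ variants is already fulfilled at $\alpha$. In either case we can choose variants $(\kappa_x,\lambda_x)$, for $x\in J$, that include all the unfulfilled ones.

**Step 2: the new nodes.** Restrict $P\times Q$ to the nodes $(s,0)$ for $s$ in $P$, and $z_x=(u,x)$ for $x\in J$. The nodes $(s,0)$ form a copy of $P$, which we identify with $P$.

The arrows from $z_x$ to an old node $s$ are copies $\gamma^x$ of the arrows $\gamma\in P(u,s)$, and $(\gamma^x)^{-1}\delta^x=\gamma^{-1}\delta$. The arrows from $z_x$ to $z_{x'}$ are the pairs $(\varepsilon,a)\in P(u,u)\times Q(x,x')$.

Prescribe the following colours, and the same colours on converses.

- The first leg $1_u^x$ of $z_x$ gets $\kappa_x$, and the second leg $\alpha^x$ gets $\lambda_x$. If $\alpha=1_u$, these colours agree.
- For $\gamma\in C$, the arrow $\gamma^x$ gets the colour of the arrow of $Q$ from $x$ to $\iota\gamma$.
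- For $x\ne x'$, the arrow $(1_u,a)$ from $z_x$ to $z_{x'}$ gets the colour of $a$.

We check the triangles of non-identity arrows that use only old and prescribed arrows.

Suppose first that one corner is a new node $z_x$ and the other two are old. If the two arrows at $z_x$ are equal, the third is a white loop, and (O1) applies. If they are distinct, there are three possibilities.

- Both are legs. The triple is $\kappa_x\lambda_x\operatorname{col}(\alpha)$. It is allowed by the definition of a request, together with (O3) in Case B.
- Exactly one is a leg. The triple contains a red and a green or yellow, so (O2) applies.
- Both come from $C$. The third arrow is either non-red, and (O2) applies, or has colour $r$, and Lemma 2 applies.

If two corners are new, the arrows have the form $\gamma^x,\gamma^{x'},(1_u,a)$. If the first two are legs, (O2) applies. If $\gamma\in C$, the colours are those of a triangle of $Q$ on $x,x',\iota\gamma$. If all three corners are new, the colours are again those of a triangle of $Q$.

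**Step 3: the remaining arrows.** Call an arrow $\eta$ *green-covered* if $\eta\in\beta\gamma$ with $\beta,\gamma$ of distinct green colours. Call it *yellow-covered* if $\eta\in\beta\gamma$ with $\beta,\gamma$ of the same yellow colour. Colour each remaining non-identity arrow black if it is green-covered, and white otherwise.

By (O1), the colouring is legal provided that no new loop is green-covered and no remaining arrow is covered in both ways. Note that the only new green or yellow arrows are legs and their converses.

A green-covered new loop would require two legs of one node with distinct green colours and the same target. Then $\alpha$ would be a white loop and $\kappa,\lambda$ would be distinct greens. This contradicts $\operatorname{col}(\alpha)\in\kappa;\lambda$.

Suppose a new arrow $\eta$ is covered in both ways. Then we are in Case B, one covering uses first legs, and the other uses second legs.

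- Let $\eta=\gamma^x$. The first covering shows that $\gamma$ is green if $\kappa$ is green, and has colour $\kappa$ if $\kappa$ is yellow. The second gives $\gamma\in\alpha\delta$, with $\operatorname{col}\delta$ related to $\lambda$ in the same way. Then $\alpha\in\gamma\delta^{-1}$, so $\gamma\in C$ and $\eta$ was prescribed.
- Let $\eta=(\varepsilon,a)$. The covering by first legs gives $\varepsilon=1_u$. Since $\eta$ is not a loop, it was prescribed.

So the colouring is legal. Finally, $(1_u^x)^{-1}\alpha^x=\{\alpha\}$. Hence the request is fulfilled, as are all its variants in Case B, and (L1)–(L3) hold for the new nodes. ∎

## 5. The nonrepresentable subalgebras

Let $A^-(\Sigma)$ be defined like $A(\Sigma)$, but with $N-2$ greens. The elements of $A(\Sigma)$ that do not separate two given greens form a subalgebra, since exchanging those greens is an automorphism. This subalgebra is isomorphic to $A^-(\Sigma)$, because $gg\kappa$ is allowed whenever $gg'\kappa$ is.

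**Lemma 6.** *$A(\Sigma)\in\mathsf{RA}_{N+1}$ and $A^-(\Sigma)\in\mathsf{RRA}$.*

*Proof.* Consider finite complete graphs with coloured edges and no forbidden triangle. For distinct vertices $u,v$ and a yellow $y$, let $C(u,v,y)$ be the set of vertices $x$ such that $ux$ is green and $vx$ has colour $y$. Call the graph *good* if every such set $C$ satisfies:

1. $|C|$ exceeds the number of greens on the edges from $u$ to $C$ by at most one;
2. there is an injection of $C$ into a red clique with $N-1$ vertices that preserves the colours of red edges.

Induced subgraphs of good graphs are good. By Lemma 1(b), both conditions hold whenever $|C|\le2$.

Take a good graph, with at most $N$ vertices if the algebra is $A(\Sigma)$. Let $u,v$ be vertices whose label lies in $\kappa;\lambda$, where $\kappa,\lambda$ are colours and the label is $1'$ if $u=v$. Suppose no vertex is joined to $u$ by $\kappa$ and to $v$ by $\lambda$. We add such a vertex $z$, keeping the graph good.

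Suppose first that $\kappa$ is green and $\lambda$ is yellow; the opposite order is symmetric. Put $C=C(u,v,\lambda)$. Then $|C|\le N-2$. For $A(\Sigma)$ this follows from the size of the graph. For $A^-(\Sigma)$ it follows from condition 1, since the green $\kappa$ is unused. Map $z$ to an unused vertex of the clique in condition 2, and copy the reds from the clique to the edges between $z$ and $C$. For all other pairs $\kappa,\lambda$, put $C=\emptyset$.

For $x\notin C\cup\{u,v\}$, colour $zx$ white unless this makes $zux$ or $zvx$ forbidden. In that case colour it black. By (O1), white and black can both fail only if $x\in C$. By (O1) and (O2), no forbidden triangle arises.

The vertex $z$ has at most two green or yellow edges, so the sets $C(z,\cdot,\cdot)$ and $C(\cdot,z,\cdot)$ have at most two elements. The only other set that can change is $C$, and it still satisfies 1 and 2. So the new graph is good.

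It follows that the networks induced by maps from an $m$-element set into good graphs form an $m$-dimensional basis. This holds for $m=N+1$ in the case of $A(\Sigma)$, and for every $m\ge4$ in the case of $A^-(\Sigma)$. ∎

**Proposition 7.** *For a subalgebra $S$ of $A(\Sigma)$ the following are equivalent.*

(a) *$S$ is not representable.*

(b) *$S$ contains every green and at least one yellow.*

(c) *$S\notin\mathsf{RA}_{N+2}$.*

*In that case $S$ contains $Z$, every key, and every atom outside $Z$.*

*Proof.* The last assertion follows from (b) and Lemma 3, and (c) implies (a).

(a)⇒(b). Suppose some colour $f$ belongs to $X;X'$ for all nonzero $X,X'\le0'$ in $S$. The ultrafilter $\{X\in S:f\in X\}$ is then a diversity atom of the canonical extension of $S$, and it lies below the product of any two diversity atoms. A finite graph labelled consistently by diversity atoms can therefore be extended by any required witness: give all other new edges this label. So the canonical extension has bases of all finite dimensions, and $S$ is representable.

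Hence there is no such $f$. Taking $f=b$, (O1) shows that $S$ contains a yellow. Taking $f=w$, it shows that $S$ contains two disjoint nonempty sets of greens. By Lemma 3, $G\in S$.

If some green is not in $S$, then some atom of the finite Boolean algebra $\{X\in S:X\le G\}$ contains two greens. No element of $S$ separates them. So $S$ embeds in $A^-(\Sigma)$, contrary to (a) and Lemma 6.

(b)⇒(c). Let $y\in S$ be yellow. Suppose $S$ is a subalgebra of an algebra with an $(N+2)$-dimensional basis. Start with a network in which the label of an edge $x_0x_1$ lies below a red. Use further nodes to add $u$, joined to both $x_0$ and $x_1$ below $g_1$, and $v$, joined to both below $y$.

The label of $uv$ lies below $g_1;y$, which equals $g_i;y$ by (O3). For $i=2,\dots,N-1$, add $x_i$, joined to $u$ below $g_i$ and to $v$ below $y$. We have used $N+2$ nodes.

Every edge $x_ix_j$ other than $x_0x_1$ lies below $(g;g')\cdot(y;y)=R$ for some distinct greens $g,g'$. So $x_0,\dots,x_{N-1}$ determine a red clique with $N$ vertices. This contradicts Lemma 1(a). ∎

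An ultraproduct of systems $\Sigma_i$ is a system $\Sigma$, whose keys are the diagonal images of $k_0,k_1,\dots$. By Łoś's theorem, the corresponding ultraproduct of the $A(\Sigma_i)$ embeds naturally in $A(\Sigma)$. A sequence of sets is sent to its ultraproduct.

**Corollary 8.** *If $\mathcal K$ is any class of subalgebras of algebras $A(\Sigma)$, then $W=\mathsf{RRA}\vee\mathbf{HSP}\mathcal K$ is $n$-close.*

*Proof.* Condition 1 follows from Proposition 5 and Lemma 6. By (J), each nonrepresentable simple member of $W$ embeds in some $A(\Sigma)$. So Proposition 7 gives condition 2.

If $2^k<N-1$, any $k$ elements of $A(\Sigma)$ fail to separate some two greens. They therefore generate a representable algebra. Hence $W$ satisfies every $k$-variable equation valid in RRA, which gives condition 3. ∎

## 6. Proof of Theorem A

For $s\subseteq\omega$, let $\Sigma_s$ consist of the keys and one yellow $y$. Its triples are the chain triples and the triples $yyk_i$ for $i\in s$. Let $B_s\le A(\Sigma_s)$ be generated by $y$ and the greens, and put
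$$W_s=\mathsf{RRA}\vee\mathbf{HSP}\{B_s\}.$$
This variety is $n$-close, and it differs from RRA by Proposition 7.

Suppose $\mathsf{RRA}\subsetneq V\subseteq W_s$. Then $V$ has a nonrepresentable simple member $S$. By (J), we may regard $S$ as a subalgebra of an ultrapower of $B_s$. The corresponding ultrapower of $\Sigma_s$ has only one yellow. By Proposition 7, $S$ contains that yellow and all the greens, so it contains the diagonal copy of $B_s$. Thus $V=W_s$, and $W_s$ covers RRA.

By Lemmas 3 and 4, the statement
$$\exists X,X',U\ \bigl(\psi(X,X',U)\wedge k_i\cdot(U;U)=0\bigr)$$
is an existential sentence, and it holds in $B_s$ exactly when $i\in s$. If $W_s=W_{s'}$, then by (J) each of $B_s,B_{s'}$ embeds in an ultrapower of the other. They satisfy the same existential sentences, so $s=s'$. ∎

## 7. Proof of Theorem B

If $D$ is trivial, take $W=\mathsf{RRA}$. Otherwise list $D$ without repetition as $d_0,d_1,\dots$; the list may be finite.

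Let $\operatorname{Spec}D$ be the space of prime filters of $D$, with basic open sets $\widehat d=\{p:d\in p\}$. By Stone duality, each $\widehat d$ is compact, and the lattice of closed sets is dual to the ideal lattice of $D$. We shall arrange that the existential theories of the nonrepresentable simple members of $W$ correspond to the points of $\operatorname{Spec}D$.

In this section, each system has a distinguished element $*\in Z$ that is not a key, is not yellow, and lies in no triple of $T$. For $X,X'\subseteq Z$, put
$$X\circ X'=Z\setminus(X;X')=\{z\in Z:xx'z\in T\text{ for all }x\in X,\ x'\in X'\}.$$

A yellow $y$ has *tag* $d$ if $d=1$, or if $d=d_i$ and $y\circ k_{2i}\ne\emptyset$. The tags of a system are the tags of its yellows. For a nonrepresentable $S\le A(\Sigma)$, let $p(S)$ be the set of tags of the yellows that belong to $S$. By Lemmas 3 and 4 there are existential sentences $\chi_d$ such that, for all such $S$,
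$$S\models\chi_d\iff d\in p(S).$$

### 7.1 Witnesses

Our algebras are symmetric. By naming subterms, we may write each existential sentence as $\exists X_1\dots X_l\,\theta$. Here $\theta$ is a conjunction of equations $X_a;X_{a'}=X_{a''}$ and a quantifier-free formula in the Boolean operations and $1'$.

A *witness* is a tuple in $A(\Sigma)$ satisfying $\theta$. The *core* of $X_a$ is $X_a\cap Z$ if $*\notin X_a$, and $Z\setminus X_a$ otherwise. By Proposition 7, a nonrepresentable subalgebra that contains the cores contains the witness.

Let $B$ be the union of the cores. The *cells* of the witness are the classes of $B$ under the relation of belonging to the same cores. The witness is *$\nu$-bounded* if $B$ contains no $k_i$ with $i\ge\nu$.

**Lemma 9.** *Consider a witness in $A(\Sigma)$. Let $\Sigma'$ be a system with the same $*$ and $k_0$, with $B\subseteq Z'$, and with the same yellows in $B$. Suppose $X\circ X'$ is the same set in both systems for all cells $X,X'$. Then $A(\Sigma')$ has a witness for the same sentence with the same cores.*

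*Proof.* Partition the atoms into *parts*: the cells, the single atoms outside $Z$, and $Z\setminus B$. Each $X_a$ is a union of parts. Replacing $Z\setminus B$ by $Z'\setminus B$ preserves all Boolean relations among unions of parts.

Inspect (F1)–(F5), using the hypothesis and the fact that $*$ lies in no triple of $T$ or $T'$. The product of two parts either omits $*$ and is the same set in both algebras, or contains $*$ and has the same complement in both. The first alternative occurs only when a factor is $1'$ or both factors are green.

This property passes to finite unions. So the equations $X_a;X_{a'}=X_{a''}$ are preserved. ∎

### 7.2 Models

List the existential sentences as $\varphi_0,\varphi_1,\dots$, each infinitely often. Choose $1\le\nu_0<\nu_1<\cdots$ so that each variable $X_a$ of $\varphi_j$ can be given its own key $c_{j,a}$, with odd index in $[\nu_j,\nu_{j+1})$. These keys will act as Skolem function symbols.

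A system is *paired* if, for all yellows $y,y'$, possibly equal, the set $y\circ y'$ consists of a single non-key $q(y,y')$. We define the following by recursion on $j$.

- A ***j*-model** is a paired system that satisfies Rules $0,\dots,j-1$ and in which the keys of index at least $\nu_j$ occur only in chain triples.
- $O_j$ is the set of prime filters that contain all the tags of some $j$-model having a $\nu_j$-bounded witness for $\varphi_j$.
- **Rule *j*.** Suppose yellows $y,y'$ have tags $d,e$ with $\widehat{d\wedge e}\subseteq O_j$. Then each $q(y,y')\circ c_{j,a}$ consists of a single non-key $q_a$, and the sets $q_a\circ q_a$ are the cores of a $\nu_j$-bounded witness for $\varphi_j$.

A $j$-model has only finitely many tags, so $O_j$ is open. A *model* is a paired system satisfying all the rules.

Ultraproducts of models are models. Indeed, for fixed $j,d,e$, having tags $d,e$ is a first-order condition on $y,y'$. The required singletons and witnesses pass to the ultraproduct by Łoś's theorem.

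**Lemma 10.** *For every prime filter $p$ there is a model $\Sigma_p$ whose set of tags is $p$, and which has a $\nu_j$-bounded witness for $\varphi_j$ whenever $p\in O_j$.*

*Proof.* For each $j$ with $p\in O_j$, choose a $j$-model $\Sigma^j$ with tags in $p$, and a $\nu_j$-bounded witness for $\varphi_j$ in it. Take the union of these systems, sharing the keys and $*$ and otherwise disjoint. Then make the following additions. New points are non-keys, and they are not yellow unless stated.

1. For each $d_i\in p$, add a yellow $y_i$, a point $y_i'$, and the triple $y_ik_{2i}y_i'$.
2. For each unordered pair of yellows $y,y'$, possibly equal, that do not lie in a common $\Sigma^j$, add a point $q(y,y')$ and the triple $y\,y'\,q(y,y')$.
3. Let $p\in O_j$, and let $q$ be a point of the form $q(y,y')$ that lies in no $\Sigma^i$ with $i>j$. For each variable $X_a$ of $\varphi_j$, add a point $q_a$ and the triple $q\,c_{j,a}\,q_a$. Also add the triples $q_aq_az$ for all $z$ in the $a$-th core of the witness chosen in $\Sigma^j$.

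Each added triple has at most one key entry and omits $*$. So the result is a system. Its set of tags is $p$, and the old yellows have the same tags as before.

Let $Z_i$ consist of the points of $\Sigma^i$ other than the keys of index at least $\nu_i$. No triple from outside $\Sigma^i$ has two entries in $Z_i$. For a triple $q\,c_{j,a}\,q_a$, this holds because $q\in Z_i$ implies $i\le j$. For the other triples it is immediate.

Thus $\circ$ is unchanged on $Z_i$. By Lemma 9, all $\nu_i$-bounded witnesses of $\Sigma^i$ persist with the same cores. It also follows, using step 2, that the system is paired.

Suppose $y,y'$ satisfy the hypothesis of Rule $j$. Then $d\wedge e\in p$, so $p\in O_j$. If $q(y,y')$ lies in some $\Sigma^i$ with $i>j$, then so do $y$ and $y'$. The conclusion of the rule holds in $\Sigma^i$ and persists. Otherwise step 3 supplies the only triple containing both $q(y,y')$ and $c_{j,a}$, and the conclusion holds by construction. ∎

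Put $O(\varphi)=\bigcup\{O_j:\varphi_j=\varphi\}$. This is an open set.

**Lemma 11.**

(a) *If $\Sigma$ is a model whose tags lie in the prime filter $p$, and $A(\Sigma)\models\varphi$, then $p\in O(\varphi)$.*

(b) *If $i<j$ and $\varphi_i=\varphi_j$, then $O_i\subseteq O_j$.*

*Proof.* Let $\Sigma$ be a model with tags in $p$ and with a witness for $\varphi_j$. Put $\nu=\nu_j$. We show that $p\in O_j$ under the following assumption:

$(\dagger)$ If $k_{\nu-1}$ lies in a cell, then that cell contains infinitely many keys.

Form $\Sigma'$ as follows. Delete the triple $k_{\nu-1}k_{\nu-1}k_\nu$. Keep $k_\nu,k_{\nu+1},\dots$ as ordinary non-key points. Add new keys with these indices, together with the required chain triples.

Among pairs of old points, $\circ$ changes only at $(k_{\nu-1},x')$, where $x'$ is $k_{\nu-1}$ or the old $k_\nu$. Suppose $k_{\nu-1}\in X$ and $x'\in X'$ for cells $X,X'$. By $(\dagger)$, $X$ contains an old key $k_l$ with $l>\nu+1$. In both systems $k_l\circ x'=\emptyset$, so in both systems $X\circ X'=\emptyset$. Lemma 9 therefore transfers the witness to $\Sigma'$, where it is $\nu$-bounded.

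Lemma 9 also transfers every $\nu_i$-bounded witness with $i<j$, because its cores omit $k_{\nu-1}$. No yellow gains a tag. So $\Sigma'$ is a $j$-model with tags in $p$, and $p\in O_j$.

For (a), a fixed witness has finitely many cells, so $(\dagger)$ holds for all sufficiently large $j$ with $\varphi_j=\varphi$. For (b), let $p\in O_i$ and use the $\nu_i$-bounded witness in $\Sigma_p$. It satisfies $(\dagger)$ vacuously. ∎

**Proposition 12.** *Let $\Sigma$ be a model and let $S\le A(\Sigma)$ be nonrepresentable. Then $p(S)$ is a prime filter, and for every existential sentence $\varphi$,*
$$S\models\varphi\iff p(S)\in O(\varphi).$$

*Proof.* We first show:

$(\ddagger)$ If $d,e\in p(S)$ and $\widehat{d\wedge e}\subseteq O(\varphi)$, then $S\models\varphi$.

By compactness and Lemma 11(b), $\widehat{d\wedge e}\subseteq O_j$ for some $j$ with $\varphi_j=\varphi$. Apply Rule $j$ to yellows of $S$ with tags $d$ and $e$. Since $S$ contains $Z$ and the keys, it contains the resulting cores, and hence the witness.

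Suppose $d,e\in p(S)$ and $d\wedge e\le f\vee f'$. For every prime filter $p$ containing $d\wedge e$, we have $A(\Sigma_p)\models\chi_f\vee\chi_{f'}$. By Lemma 11(a) and $(\ddagger)$, $S$ satisfies this sentence. So $f$ or $f'$ lies in $p(S)$. This shows that $p(S)$ is upward closed, closed under meets, and prime. It contains $1$. It omits $0$, by $(\ddagger)$ applied to a false sentence.

If $p(S)\in O(\varphi)$, then $\widehat d\subseteq O(\varphi)$ for some $d\in p(S)$. So $S\models\varphi$ by $(\ddagger)$.

Conversely, suppose $S\models\varphi$. Obtain $\Sigma'$ from $\Sigma$ by making every yellow that does not belong to $S$ an ordinary point of $Z$. The only newly allowed triples are $yyb$ and $yym_0$ for those points $y$.

This changes no product of elements of $S$. Indeed, if $y\in X\in S$, then $X$ contains another colour $\kappa$, since $X\cdot0'\ne y$. The triples $\kappa yb$ and $\kappa ym_0$ were already allowed. So $S$ is a subalgebra of $A(\Sigma')$.

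The witnesses demanded by the rules for the remaining yellows lie in $S$. Hence $\Sigma'$ is a model, and its set of tags is $p(S)$. Lemma 11(a) gives $p(S)\in O(\varphi)$. ∎

### 7.3 The isomorphism

Write $A_p=A(\Sigma_p)$. This algebra is nonrepresentable, and $p(A_p)=p$. The variety
$$W=\mathsf{RRA}\vee\mathbf{HSP}\{A_p:p\in\operatorname{Spec}D\}$$
is $n$-close by Corollary 8. For $V\in[\mathsf{RRA},W]$, put $F(V)=\{p:A_p\in V\}$.

The failure of an equation is an existential sentence, so $F(V)$ is closed by Proposition 12.

By (J), every nonrepresentable simple $S\in W$ embeds in $A(\Sigma)$ for some model $\Sigma$. By Proposition 12, it satisfies the same equations as $A_{p(S)}$. So $S\in V$ exactly when $p(S)\in F(V)$. Hence $V\subseteq V'$ if and only if $F(V)\subseteq F(V')$.

Finally, let $E$ be closed, and put $V=\mathsf{RRA}\vee\mathbf{HSP}\{A_p:p\in E\}$. If $p'\notin E$, choose $d\in p'$ with $\widehat d\cap E=\emptyset$. Then $\chi_d$ holds in $A_{p'}$ and fails in every $A_p$ with $p\in E$. By (J), $A_{p'}\notin V$. So $F(V)=E$.

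Thus $F$ is an isomorphism from $[\mathsf{RRA},W]$ onto the lattice of closed subsets of $\operatorname{Spec}D$. This proves Theorem B. ∎

## 8. Proof of Corollary C

Clearly (1) implies (2).

For (3)⇒(1), adjoin a new top to the countable lattice $D$, obtaining $D^+$. The ideal lattice of $D$ is an interval of the ideal lattice of $D^+$. Apply Theorem B to $D^+$.

For (2)⇒(3), consider an interval $[U,V]$. For each equation $\varepsilon$ valid in $U$, let $M_\varepsilon$ be the class of simple members of $V$ in which $\varepsilon$ fails. Universal sentences are equivalent to equations in simple relation algebras. So the classes $M_\varepsilon$ form a countable distributive lattice $D$ under union and intersection, with zero $\emptyset$.

The map $V'\mapsto\{M_\varepsilon:V'\models\varepsilon\}$ is an order-reversing embedding of $[U,V]$ into the ideal lattice of $D$. To see that it is onto, take an ideal $\mathcal I$. Let $V'$ be defined within $V$ by the equations $\varepsilon$ with $M_\varepsilon\in\mathcal I$. If $V'\models\delta$, then by the compactness theorem $M_\delta$ is contained in a finite union of members of $\mathcal I$. So $M_\delta\in\mathcal I$, and $V'$ is sent to $\mathcal I$. ∎

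The lattice $D$ in this proof has a top exactly when $U$ is finitely based relative to $V$. So Theorem B also describes all lattices $[\mathsf{RRA},W]$ for which RRA is finitely based relative to a variety $W$ of relation algebras. Each of them already occurs with $W\subseteq\mathsf{CRA}$.
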